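\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{NT}{Necklace Theorem}
\newtheorem*{TAk}{Theorem~$\mathbf{A_k}$}
\newtheorem*{TBk}{Theorem~$\mathbf{B_k}$}
\newtheorem*{TCk}{Theorem~$\mathbf{C_k}$}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbf R}
\newcommand{\Cyl}{\mathcal C}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Smooth maximisers of higher Laplace eigenvalues\\ in conformal classes on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every odd $k$ and every sufficiently long conformal torus, we prove that the $k$th area-normalised Laplace eigenvalue is maximised by a smooth metric of revolution. On rectangular tori the maximiser is unique, and we compute it and the maximal value in terms of elliptic functions. In particular, attaching round spheres is not optimal in these classes. We deduce that on every orientable surface of genus at least two, each eigenvalue has a maximiser in an open set of conformal classes.
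\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Preliminaries}
Let $c$ be a conformal class on a closed surface $M$, and let $0=\lambda_0(g)<\lambda_1(g)\leqslant\ldots$ be the Laplace eigenvalues of a metric $g\in c$. The numbers
$$
\Lambda_k(M,c)=\sup\left\{\lambda_k(g)\mathit{Vol}_g(M):g\in c\right\}
$$
are finite by a theorem of Korevaar~\cite{Korv}. Kokarev~\cite{Ko} set up the direct method for these suprema and proved a regularity theorem for extremal metrics of any index $k$. Petrides~\cite{Pe14} showed that $\Lambda_1(M,c)$ is always attained, if conical singularities are allowed.

For higher eigenvalues there is a competing mechanism. By attaching a round sphere, Colbois and El Soufi~\cite{CE} proved that
\begin{equation}
\label{glue}
\Lambda_k(M,c)\geqslant\Lambda_{k-1}(M,c)+8\pi .
\end{equation}
A maximiser exists whenever this inequality is strict~\cite{Pe18,KNPP2}. In the cases solved so far, however, attaching spheres is optimal and there is no maximiser. This is so for all $k\geqslant2$ on the sphere, by Karpukhin, Nadirashvili, Penskoi, and Polterovich~\cite{KNPP1}, and on the projective plane, by Karpukhin~\cite{Ka21}. Kao, Lai, and Osting~\cite{KLO} conjectured the same behaviour for the supremum over all metrics on the torus. The case $k=2$ is the subject of a recent preprint by Pigazzini~\cite{Pi}; see also Kang~\cite{Kang}.

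One can make~\eqref{glue} strict by joining $k$ tori with thin necks, see~\cite{KM}. The genus then grows with $k$, and the maximiser is not determined. Two basic questions remain.

\medskip
\noindent
{\em On a given surface, which eigenvalues can have a conformal maximiser? What does a maximiser of a higher eigenvalue look like?}

\subsection{Outline of the results}
Let $\Cyl=\R\times(\R/2\pi\mathbf Z)$ be the flat cylinder with coordinates $(x,y)$. Every conformal torus is a quotient $T_{\ell,\tau}$ of $\Cyl$ by a translation $(x,y)\mapsto(x+\ell,y+\tau)$. The rectangular tori are those with $\tau=0$. For $0<b<a<1$ put
$$
\rho(t)=\sqrt{a^2\cos^2t+b^2\sin^2t},\qquad J=\sqrt{(1-a^2)(1-b^2)} .
$$
If $k$ is odd and $\ell>(k+1)\pi$, then the equations
\begin{equation}
\label{closing}
P:=\int_0^\pi\frac{dt}{\rho}=\frac{\ell}{k},\qquad
\Theta:=\int_0^\pi\frac{J\,dt}{\rho(1-\rho^2)}=\pi+\frac{\pi}{k}
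\end{equation}
have a unique solution $(a,b)$. We define the {\em necklace metric}
$$
g_{k,\ell}=\left(1-a^2-b^2+2a^2\dn^2(ax)\right)(dx^2+dy^2),
$$
where the Jacobi function $\dn$ has modulus $\sqrt{1-b^2/a^2}$. For large $\ell$ it resembles a closed chain of $k$ equal round spheres joined by thin tubes. Our principal result is the following statement (Theorem~$B_k$).

\begin{NT}
For every odd $k$ there is $\ell_k$ such that the following holds for all $\ell\geqslant\ell_k$.
\begin{itemize}
\item[(i)] For any $\tau$ the supremum $\Lambda_k(T_{\ell,\tau})$ is attained. Every maximiser is a smooth metric invariant under translations in $y$.
\item[(ii)] On $T_{\ell,0}$ the metric $g_{k,\ell}$ is the only maximiser, up to scaling and translation, and
$$
\Lambda_k(T_{\ell,0})=2\pi\ell(1-a^2-b^2)+4\pi k\int_0^\pi\rho\,dt .
$$
\end{itemize}
\end{NT}

To our knowledge, no maximiser for an eigenvalue $\lambda_k$ with $k\geqslant2$ had been identified before in any conformal class on a closed surface. Existence comes from the expansion (Theorem~$A_k$)
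\begin{equation}
\label{expansion}
\Lambda_k(T_{\ell,\tau})=8\pi k+\frac{2\pi^3}{\ell}+\frac{4\pi^3k^*}{\ell^2}+o(\ell^{-2})\qquad\text{as }\ell\to+\infty,
\end{equation}
where $k^*$ is the largest odd integer not exceeding $k$. The necklace gains over a $\lambda_1$-maximiser with $k-1$ attached spheres only in the third term.

Expansion~\eqref{expansion} also has consequences for other surfaces (Theorem~$C_k$). On an orientable surface of genus at least two, {\em every} $\lambda_k$ has a maximiser in an open set of conformal classes. The sphere and the projective plane are the only closed surfaces that do not carry conformal maximisers of arbitrarily high index.

Metrics of this type have appeared before as critical points. When $a^2+b^2=1$ they come from the Otsuki minimal tori, whose extremal properties were studied by Penskoi~\cite{Pen} and Karpukhin~\cite{Ka13}. For $k=1$, maximisers on tori were studied by El Soufi, Ilias, and Ros~\cite{EIR} and by Morozov~\cite{Mo}, and we claim no novelty in that case. There the symmetry of a maximiser follows from its uniqueness, by an argument going back to Montiel and Ros~\cite{MR} that is not available for $k>1$.

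We do not settle the Kao--Lai--Osting conjecture. Our results show that its analogue in a fixed conformal class, $\Lambda_k=\Lambda_1+8\pi(k-1)$, is false for every $k\geqslant3$.

\subsection{Paper organisation}
Sect.~\ref{neck} lists the results that we quote and gives the lower bound in~\eqref{expansion}. In Sect.~\ref{asym} we prove the upper bound. The test-maps are rational functions of degree $k$, closed up by a slow rotation of the $3$-sphere. In Sect.~\ref{sym} we use the near-equality in that bound to prove that maximisers are exactly symmetric. Sect.~\ref{other} treats other surfaces and lists open questions.

\section{Necklace metrics}
\label{neck}
\subsection{Notation and quoted results}
To a metric $g=V(dx^2+dy^2)$ on $T_{\ell,\tau}$ we associate the form
$$
Q(u,v)=\int\left(\langle\nabla u,\nabla v\rangle-Vuv\right)dxdy,\qquad Q(u)=Q(u,u).
$$
Its index $\ind Q$ is the number of eigenvalues of $g$ below $1$. If both arguments are vector-valued, we sum over the components; if only one is, then $Q(u,v)$ is a vector. The symbol $\oint$ denotes integration in $y$ over a circle $x=\mathit{const}$.

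A {\em maximiser} is a metric, possibly with conical singularities, that attains $\Lambda_k(M,c)$. Besides~\eqref{glue}, where $\Lambda_0=0$, we use the following facts.
\begin{itemize}
\item[(F1)] $\Lambda_k(M,c)\leqslant C(M)k$, see~\cite{Korv}.
\item[(F2)] If inequality~\eqref{glue} is strict, then a maximiser exists, see~\cite{Pe14,Pe18,KNPP2}.
\item[(F3)] A maximiser scaled so that $\lambda_k=1$ has $V=\abs{\nabla\Phi}^2$ for a smooth harmonic map $\Phi:M\to S^n$, so that $-\Delta\Phi=V\Phi$. The zeroes of $V$ are isolated, see~\cite{Ko}. By the multiplicity bounds in~\cite{Cheng}, we may take $n$ to depend only on $k$ and $M$.
\item[(F4)] A non-constant harmonic map $\Phi:S^2\to S^n$ has $\int\abs{\nabla\Phi}^2=8\pi d$ for an integer $d\geqslant1$. If $d=1$, it is a conformal diffeomorphism onto a great sphere, and $-\Delta-\abs{\nabla\Phi}^2$ has index one. If $d>1$, the index is at least $d+1$. The last statement is due to Ejiri~\cite{Ej}; see~\cite{KNPP1} for an account.
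\end{itemize}

\subsection{Construction and the lower bound}
\begin{prop}
\label{lower}
Let $k$ be odd and $\ell>(k+1)\pi$. Then system~\eqref{closing} has a unique solution with $0<b<a<1$. On every torus $T_{\ell,\tau}$ we have $\lambda_k(g_{k,\ell})=1$, and
\begin{equation}
\label{area}
\mathit{Vol}(g_{k,\ell})=2\pi\ell(1-a^2-b^2)+4\pi k\int_0^\pi\rho\,dt=8\pi k+\frac{2\pi^3}{\ell-2k}+O(\ell^{-4})
\end{equation}
as $\ell\to+\infty$.
\end{prop}
\begin{proof}
Introduce the variable $t'$ by $\tan t'=\sqrt{(1-b^2)/(1-a^2)}\tan t$. Then
$$
dt'=\frac{J\,dt}{1-\rho^2},\qquad
\frac1{1-\rho^2}=\frac{\cos^2t'}{1-a^2}+\frac{\sin^2t'}{1-b^2},\qquad
\Theta=\int_0^\pi\frac{dt'}{\rho}.
$$
Differentiating the last integral and returning to the variable $t$, we obtain
$$
\partial_a\Theta=\frac{J}{1-a^2}\,\partial_aP,\qquad\partial_b\Theta=\frac{J}{1-b^2}\,\partial_bP .
$$
Both derivatives of $P$ are negative, and $P\to+\infty$ as $b\to0$. Hence the curve $P=\ell/k$ is the graph of a decreasing function $b(a)$, where $\pi k/\ell<a<1$. Since $b<a$, the function $\Theta$ strictly decreases along this curve. Its limits at the ends are $\ell/k$ and $\pi$, and the first statement follows.

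Regard $\rho$ as a function of $x$ by setting $dt/dx=\rho$. Then $\rho=a\dn(ax)$ has period $P$. With $\alpha=1-a^2-b^2$ and $V=\alpha+2\rho^2>0$ we have
\begin{equation}
\label{ode}
(\rho')^2=(a^2-\rho^2)(\rho^2-b^2)=(1-\rho^2)(\alpha+\rho^2)-J^2,\qquad -\rho''+\rho=V\rho .
\end{equation}
Put $\psi=\sqrt{1-\rho^2}\,e^{i\beta}$, where $\beta'=J/(1-\rho^2)$. Relations~\eqref{ode} give $-\psi''=V\psi$. On $[0,\ell]$ the phase $\beta$ increases by $(k+1)\pi$. Thus the real and imaginary parts of $\psi$ are $\ell$-periodic and have $k+1$ zeroes per period. By Sturm's theory, $Q$ has index $k$ and a non-trivial kernel on functions of $x$.

If $\oint u=0$ for all $x$, then the periodic function $N=(\oint u^2)^{1/2}$ satisfies
$$
Q(u)\geqslant\int_0^\ell\left((N')^2+(1-V)N^2\right)dx\geqslant0,
$$
because $\rho$ is a positive solution of the second equation in~\eqref{ode}. Hence $\lambda_k(g_{k,\ell})=1$.

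The first equality in~\eqref{area} is immediate. Let $\ell\to+\infty$. The inequalities $JP\leqslant\Theta$ and $P\leqslant\pi/b$ show that $J=O(1/\ell)$, $b\to0$, and $a\to1$. Then $P\leqslant C\ln(2/b)$, so $b$ is exponentially small in $\ell$. Up to exponentially small errors,
$$
\Theta=JP+\int_0^\pi\rho\,dt'=JP+\pi-2\arcsin J,\qquad
\mathit{Vol}(g_{k,\ell})=2\pi\ell J^2+8\pi k\sqrt{1-J^2}.
$$
The first relation gives $J=\pi/(\ell-2k)+O(\ell^{-4})$, and the second then gives~\eqref{area}.
\end{proof}

\section{The conformal spectrum of long tori}
\label{asym}
\subsection{The main theorem}
\begin{TAk}
For every $k\geqslant1$ expansion~\eqref{expansion} holds uniformly in $\tau$. In particular, if $k$ is odd and $\ell$ is sufficiently large, then inequality~\eqref{glue} is strict on $T_{\ell,\tau}$, and a $\lambda_k$-maximiser exists.
\end{TAk}

Throughout this section we consider a sequence of tori $T_{\ell,\tau}$ with $\ell\to+\infty$ and of harmonic maps $\Phi:T_{\ell,\tau}\to S^n$, where $n$ is fixed. We assume that $V=\abs{\nabla\Phi}^2$ satisfies
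\begin{equation}
\label{hyp}
\ind Q\leqslant k,\qquad 8\pi k+\frac{2\pi^3}{\ell}\leqslant\int V\leqslant C .
\end{equation}
We omit the index of the sequence and pass to subsequences freely. The coordinate $z=e^{x+iy}$ identifies $\Cyl$ with $\hat{\mathbf C}\backslash\{0,\infty\}$, and we use $0\leqslant x\leqslant\ell$ as a fundamental domain.

The Hopf differential of $\Phi$ is holomorphic, and hence constant. So there is a number $\alpha$ such that
\begin{equation}
\label{hopf}
\oint V=2\pi\alpha+2E(x),\qquad\text{where }E(x)=\oint\abs{\Phi_y}^2 .
\end{equation}

\subsection{Bubbles}
\begin{lemma}
\label{bubbles}
After a translation in $x$, there are a constant $c>0$, M\"obius maps $\sigma_1,\ldots,\sigma_k:\hat{\mathbf C}\to S^2$, and fixed finite sets $Z_j\subset S^2$ with the following properties.
\begin{itemize}
\item[(i)] $\alpha\leqslant C\ell^{-2}$, and $\abs{\Phi_y}+\abs{\nabla\Phi_y}\leqslant e^{-c\ell}$ for $\abs x\leqslant c\ell$.
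\item[(ii)] For any compact sets $K_j\subset S^2\backslash Z_j$, the sets $\sigma_j^{-1}(K_j)$ are eventually disjoint and lie in $\{2c\ell<x<\ell-2c\ell\}$. On $K_j$ the maps $\Phi\circ\sigma_j^{-1}$ converge smoothly to an isometry of $S^2$ onto a great sphere.
\item[(iii)] $\int V\to8\pi k$.
\end{itemize}
\end{lemma}
\begin{proof}
Testing $Q$ on trigonometric polynomials in $2\pi x/\ell$ and using~\eqref{hopf}, we get $\alpha\leqslant(2\pi k/\ell)^2$.

We use two standard facts, see~\cite{SU,Pa,Zhu}. First, on a fixed compact cylinder a sequence of harmonic maps of bounded energy subconverges to a harmonic map and finitely many harmonic spheres, with no loss of energy. Second, there is $\varepsilon_0>0$ such that if every unit piece of a cylinder carries energy less than $\varepsilon_0$, then $\abs{\nabla\Phi}\leqslant C$ and $E''\geqslant E$ at distance at least one from its ends.

Cover the unit pieces of energy at least $\varepsilon_0$ by finitely many cylinders of bounded length that drift apart, and enlarge these by a length $L$ on each side. On a complementary cylinder $[s,t]\times S^1$ the maximum principle gives
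$$
E(x)\leqslant E(s)e^{s-x}+E(t)e^{x-t}.
$$
Its energy is therefore at most $C/\ell+2E(s)+2E(t)$. This tends to zero as $\ell\to+\infty$ and then $L\to+\infty$, since the limit maps on $\Cyl$ have finite energy and extend to harmonic spheres. Thus $\int V\to8\pi\sum d_j$, where the sum runs over all non-constant limit spheres, and $\sum d_j\geqslant k$.

Points have zero capacity. Hence negative subspaces for the limit spheres can be transplanted to disjoint regions of the torus, and the sum of their indices is at most $k$. By~(F4) there are exactly $k$ spheres, all with $d_j=1$. This proves~(ii) and~(iii).

Finally, place $x=0$ in the middle of the longest complementary cylinder, whose length is comparable to $\ell$. Then $E$ is exponentially small on its middle half. Since $\Phi_y$ solves a linear elliptic system with bounded coefficients there, we obtain~(i).
\end{proof}

Denote by $p_j^-$ and $p_j^+$ the limits of $\sigma_j(0)$ and $\sigma_j(\infty)$. We call the $j$th bubble {\em essential} if $p_j^-\ne p_j^+$. For $m\ne j$ the maps $\sigma_m\circ\sigma_j^{-1}$ diverge in the M\"obius group. So there are points $p_{mj}$ such that
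$$
\sigma_m\circ\sigma_j^{-1}\to p_{mj}\quad\text{locally uniformly on }S^2\backslash\{p_{jm}\}.
$$
We add $p_j^\pm$ and all $p_{jm}$ to $Z_j$. By the invariance of the cross-ratio, there are numbers $x_j$ such that
\begin{equation}
\label{height}
x\circ\sigma_j^{-1}(q)-x_j\longrightarrow h_j(q):=\ln\frac{|q-p_j^-|}{|q-p_j^+|}
\end{equation}
smoothly on compact subsets of $S^2\backslash Z_j$. If the bubble is not essential, then $h_j=0$.

\subsection{Rational test-maps}
For $\xi$ in the unit ball of $\R^3$, let $M_\xi$ be the standard conformal dilation of $S^2$ towards $\xi$. Thus $M_0$ is the identity, and $\int_{S^2}M_\xi$ is a positive multiple of $\xi$. Let $\mathcal B$ be the set of $k$-tuples $\xi=(\xi_1,\ldots,\xi_k)$ with $\abs{\xi_j}\leqslant1/2$.

\begin{lemma}
\label{family}
There are rotations $O_j(\xi)$, independent of $\ell$, and holomorphic maps $f^\xi:\hat{\mathbf C}\to S^2$ of degree at most $k$, both continuous in $\xi\in\mathcal B$, with the following property. Put $f_j=O_j(\xi)M_{\xi_j}$. Then, uniformly in $\xi$, the maps $f^\xi\circ\sigma_j^{-1}$ converge to $f_j$ smoothly on compact subsets of $S^2\backslash Z_j$, and
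\begin{equation}
\label{telescope}
f^\xi(\infty)-f^\xi(0)\longrightarrow\sum_j\left(f_j(p_j^+)-f_j(p_j^-)\right).
\end{equation}
\end{lemma}
\begin{proof}
Order the bubbles so that the norms of the derivatives $d\sigma_j$ at $z=0$ do not increase with $j$. Then $p_{jm}=p_j^-$ for $m<j$. Otherwise $\sigma_m\circ\sigma_j^{-1}$ would converge to a constant near $p_j^-$, and $\abs{d\sigma_m(0)}/\abs{d\sigma_j(0)}$ would tend to zero.

Let $\Sigma\subset(S^2)^k$ be the set of limit points of the images of $(\sigma_1,\ldots,\sigma_k)$. For every $q\in\Sigma$ and every $j$ we conclude that
\begin{equation}
\label{alt}
q_j=p_j^-\qquad\text{or}\qquad(q_1,\ldots,q_{j-1})=(p_{1j},\ldots,p_{j-1,j}).
\end{equation}
For $w\in S^2$ let $\oplus_w$ denote addition in a stereographic coordinate that sends $w$ to $0$ and $-w$ to $\infty$. This operation is holomorphic unless both summands equal $-w$. Starting with any constant $G_0\in S^2$, define inductively
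$$
w_j=G_{j-1}(p_{1j},\ldots,p_{j-1,j}),\qquad
G_j(q_1,\ldots,q_j)=G_{j-1}(q_1,\ldots,q_{j-1})\oplus_{w_j}f_j(q_j).
$$
Here $O_j(\xi)$ is chosen so that $f_j(p_j^-)=w_j$. The choice can be made continuous since $\mathcal B$ is contractible.

By~\eqref{alt}, at each point of $\Sigma$ one of the two summands equals $w_j$. Hence $G_j$ is continuous near $\Sigma$, jointly with $\xi$. Moreover, on $\Sigma$ we have the identity in $\R^3$
$$
G_j=G_{j-1}+f_j(q_j)-f_j(p_j^-).
$$
Set $f^\xi=G_k(\sigma_1,\ldots,\sigma_k)$. Each step raises the degree by at most one, and the last identity gives~\eqref{telescope}. If $q\in\Sigma$ and $q_j\notin Z_j$, then $q_m=p_{mj}$ for all $m\ne j$, and this point equals $p_m^-$ for $m>j$. Hence $G_k(q)=f_j(q_j)$, which gives the stated convergence.
\end{proof}

Choose functions $\varphi_j\in C_0^\infty(S^2\backslash Z_j)$, depending on $\ell$, such that $0\leqslant\varphi_j\leqslant1$ and $\varphi_j\to1$ in $W^{1,2}(S^2)$. From now on $K_j$ is the support of $\varphi_j$, and
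$$
\kappa=1+\max_j\norm{h_j}_{C^1(K_j)}.
$$
By a diagonal argument we let the sets $K_j$ grow so slowly that:
\begin{itemize}
\item the sets $\sigma_j^{-1}(K_j)$ are located as in Lemma~\ref{bubbles}(ii), and $\kappa^2=o(\ell)$;
\item the errors in Lemma~\ref{bubbles}(ii), in~\eqref{height}, and in Lemma~\ref{family} are $o(\kappa^{-2})$ in $C^1(K_j)$.
\end{itemize}
The functions $\phi_j=\varphi_j\circ\sigma_j$ have disjoint supports, and $Q(\phi_j)\to-8\pi$. For any function $u$ put
$$
u^\perp=u-\sum_j\frac{Q(u,\phi_j)}{Q(\phi_j)}\,\phi_j .
$$
Since $\ind Q\leqslant k$, we have
\begin{equation}
\label{positive}
Q(u^\perp)=Q(u)+\sum_j\frac{\abs{Q(u,\phi_j)}^2}{\abs{Q(\phi_j)}}\geqslant0 .
\end{equation}
In particular, $Q$ satisfies the Cauchy--Schwarz inequality on functions of the form $u^\perp$.

The vectors $O_j(\xi)^{-1}Q(f^\xi,\phi_j)$ converge to $-2\int M_{\xi_j}$ uniformly on $\mathcal B$. The limit map $\mathcal B\to\R^{3k}$ vanishes only at the origin and has non-zero degree. Hence there are parameters $\xi\to0$ such that
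\begin{equation}
\label{balanced}
Q(f^\xi,\phi_j)=0\qquad\text{for all }j.
\end{equation}

\subsection{Closing up a test-map}
For a Lipschitz map $f:\hat{\mathbf C}\to S^2$ put
$$
D(f)=8\pi k-\int_\Cyl\abs{\nabla f}^2-\frac{2\pi}{\ell}\int_\R\abs{\oint f\times f_x}dx .
$$
We call a sequence of such maps {\em admissible} if it has the following properties.
\begin{itemize}
\item[(a)] $Q(f,\phi_j)=0$. In $C^1(K_j)$ the map $f\circ\sigma_j^{-1}$ differs by $o(\kappa^{-2})$ from a conformal diffeomorphism $f_j$ of $S^2$, and $f_j$ converges to an isometry $O_j$.
\item[(b)] $\abs{\nabla f}\leqslant Ce^{x-2c\ell}$ for $x\leqslant c\ell$, and $\abs{\nabla f}\leqslant Ce^{\ell-x-2c\ell}$ for $x\geqslant\ell-c\ell$.
\item[(c)] $D(f)\geqslant-o(\ell^{-2})$.
\end{itemize}
The maps in~\eqref{balanced} are admissible. Indeed, their energy is at most $8\pi k$, and in the limit all of it lies on the sets $\sigma_j^{-1}(K_j)$. The small energy estimate on the discs $\{x<2c\ell\}$ and $\{x>\ell-2c\ell\}$ then gives~(b). Property~(c) holds because $f\times f_x=\pm f_y$.

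\begin{lemma}
\label{twist}
Let $f$ be an admissible sequence, let $p$ be the limit of $f(0)$, and let $k'$ be the number of essential bubbles. Then $f(\infty)\to-p$, and $\{O_jp_j^-,O_jp_j^+\}=\{p,-p\}$ for every essential bubble. Further, there are Lipschitz maps $\Psi:T_{\ell,\tau}\to S^3$ such that
\begin{equation}
\label{key}
\int V+D(f)+Q(\Psi^\perp)\leqslant8\pi k+\frac{2\pi^3}{\ell}+\frac{4\pi^3k'}{\ell^2}+o(\ell^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
By~(b), an exponentially small change on $0\leqslant x\leqslant1$ and $\ell-1\leqslant x\leqslant\ell$ makes $f$ equal to $f(0)$ at $x=0$ and to $f(\infty)$ at $x=\ell$. Regard $\R^3$ as the orthogonal complement of a unit vector $e_4\in\R^4$.

Let $R:[0,\ell]\to SO(4)$ be a path with $R(0)=I$ and $R(\ell)f(\infty)=f(0)$. Suppose that $A=R^{-1}R'$ has operator norm at most $\pi/\ell$, and that $\ell A=A_*+O(1/\ell)$ for a matrix $A_*$ independent of $x$. The map
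$$
\Psi=R(x)f
$$
takes the same constant value on both end circles, and so descends to the torus. We have
$$
\abs{\nabla\Psi}^2=\abs{\nabla f}^2+2\langle Af,f_x\rangle+\abs{Af}^2,\qquad
\abs{\oint\langle Af,f_x\rangle}\leqslant\frac\pi\ell\abs{\oint f\times f_x}.
$$
Since $\abs\Psi=1$, relation~\eqref{positive} gives
\begin{equation}
\label{pre}
\int V+D(f)+Q(\Psi^\perp)\leqslant8\pi k+\int\abs{Af}^2+\sum_j\frac{\abs{Q(\Psi,\phi_j)}^2}{\abs{Q(\phi_j)}}+o(\ell^{-2}).
\end{equation}

We evaluate the last sum. The expansion
\begin{equation}
\label{taylor}
R(x_j)^{-1}R(x)=I+\frac{x-x_j}{\ell}A_*+O\left(\ell^{-2}(1+|x-x_j|)^2\right)
\end{equation}
holds together with its first derivative. Transplanting to $K_j$ by $\sigma_j$, we obtain
$$
\ell\left(R(x_j)^{-1}\Psi-f\right)=h_jA_*f_j+o(1)\qquad\text{in }W^{1,\infty}(K_j).
$$
The function $h_j$ is harmonic on $K_j$, and $Q(f,\phi_j)=0$. Integration by parts therefore yields
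$$
\ell R(x_j)^{-1}Q(\Psi,\phi_j)=A_*\int_{S^2}\varphi_j\left(-2\langle\nabla h_j,\nabla f_j\rangle+(\abs{\nabla f_j}^2-2)h_jf_j\right)+o(1).
$$
Both $h_j$ and $\nabla h_j$ are integrable, and $\Delta h_j=2\pi(\delta_{p_j^-}-\delta_{p_j^+})$. Hence
\begin{equation}
\label{defect}
\ell\abs{Q(\Psi,\phi_j)}=4\pi|A_*O_j(p_j^+-p_j^-)|+o(1).
\end{equation}

We now make two choices of $R$. Let $\theta$ be the angle between $f(0)$ and $f(\infty)$. For the uniform rotation through $\theta$, relations~\eqref{hyp}, \eqref{pre}, and~\eqref{defect} give
$$
2\pi^3/\ell\leqslant2\pi\theta^2/\ell+O(\ell^{-2}).
$$
Thus $\abs{f(0)+f(\infty)}=O(1/\ell)$.

The second path moves $f(\infty)$ to $f(0)$ through $e_4$. For a unit vector $e\perp f(\infty)$, let $A[e]$ generate the unit speed rotation from $f(\infty)$ towards $e$ in the plane they span. Take $A=(\pi/\ell)A[e_4]$ on $[0,\ell/2]$. Take $A=(\pi/\ell)A[e]$ on $[\ell/2,\ell]$, where $e=R(\ell/2)^{-1}f(0)$. Then
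$$
e\perp f(\infty),\qquad R(\ell)f(\infty)=f(0),\qquad\abs{e-e_4}=\abs{f(0)+f(\infty)}.
$$
So this path is allowed, with $A_*=\pi A[e_4]$. Note that
\begin{equation}
\label{normal}
A_*q=\pi\langle q,f(\infty)\rangle e_4\qquad\text{for }q\in\R^3 .
\end{equation}

We have $\abs{Af}\leqslant\pi/\ell$ everywhere, and on the $j$th bubble $dxdy$ converges to $\abs{\nabla h_j}^2$ times the round measure. By Fatou's lemma,
$$
\limsup\ell^2\left(\int\abs{Af}^2-\frac{2\pi^3}{\ell}\right)\leqslant-\pi^2\sum_j\int_{S^2}\left(1-\langle O_jq,p\rangle^2\right)\abs{\nabla h_j}^2dq .
$$
By~\eqref{hyp}, \eqref{pre}, and~\eqref{defect}, the right-hand side is finite. For an essential bubble $\abs{\nabla h_j}^2$ is not integrable near $p_j^\pm$, so the distinct points $O_jp_j^\pm$ must be $p$ and $-p$. The corresponding integral then equals $2\pi\int_\R\sech^2x\,dx=4\pi$.

Thus an essential bubble contributes $-4\pi^3\ell^{-2}$ to the integral in~\eqref{pre}. By~\eqref{defect} it contributes $8\pi^3\ell^{-2}$ to the sum. The other bubbles contribute $o(\ell^{-2})$ to the sum, and~\eqref{key} follows.
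\end{proof}

\subsection{Proof of Theorem~$A_k$}
Apply Lemma~\ref{twist} to the maps in~\eqref{balanced}. By~\eqref{telescope}, the vector $-2p$ is a sum of $k'$ terms equal to $\pm2p$. Hence, under hypotheses~\eqref{hyp},
\begin{equation}
\label{odd}
k'\text{ is odd}\qquad\text{and}\qquad\int V\leqslant8\pi k+\frac{2\pi^3}{\ell}+\frac{4\pi^3k'}{\ell^2}+o(\ell^{-2}).
\end{equation}

The lower bound in~\eqref{expansion} follows from Prop.~\ref{lower}, applied to $k^*$, and from~\eqref{glue}. For the upper bound take any sequence of tori with $\ell\to+\infty$. Let $m\leqslant k$ be the largest index for which~\eqref{glue} is strict. It exists since $\Lambda_1>8\pi$, and we may assume that it is constant. Then $\Lambda_k=\Lambda_m+8\pi(k-m)$. By (F1)--(F3) and the lower bound, $\Lambda_m$ is the energy of a harmonic map satisfying~\eqref{hyp} with $m$ in place of $k$. Now~\eqref{odd} applies, and $k'\leqslant k^*$.

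For odd $k\geqslant3$ we have $(k-1)^*=k-2$. So the last statement of the theorem follows from~\eqref{expansion} and~(F2).
\qed

\section{Symmetry and uniqueness of maximisers}
\label{sym}
\subsection{The main theorem}
\begin{TBk}
Let $k$ be odd, and let $\ell$ be sufficiently large in terms of $k$.
\begin{itemize}
\item[(i)] For every $\tau$, each $\lambda_k$-maximiser on $T_{\ell,\tau}$ has the form $V(x)(dx^2+dy^2)$ with a smooth positive function $V$.
\item[(ii)] Each $\lambda_k$-maximiser on $T_{\ell,0}$ coincides with $g_{k,\ell}$ up to scaling and translation.
\end{itemize}
\end{TBk}
Together with Theorem~$A_k$ and Prop.~\ref{lower}, this gives the Necklace Theorem.

It suffices to show that any sequence of maximisers with $\ell\to+\infty$ has a subsequence for which the conclusions hold. We scale so that $\lambda_k=1$ and keep the notation of Sect.~\ref{asym}. Comparing~\eqref{odd} with~\eqref{expansion}, we see that $k'=k$. So all bubbles are essential, and $p_j^+=-p_j^-$. We may therefore take
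$$
\sigma_j(x,y)=X(x-x_j,y),\qquad X=(\sech x\cos y,\ \sech x\sin y,\ \tanh x),
$$
where $x_1<\ldots<x_k$.

By Lemma~\ref{bubbles}(iii) there is no other concentration of energy. Hence $V$ is uniformly bounded, and $V(x+x_j,y)\to2\sech^2x$ smoothly on compact sets. Also $V\to0$ at points whose distance from all $x_j$ tends to infinity. We let $Z_j$ consist of the two poles.

Let $d$ be the least gap between the $x_j$ on the circle $\R/\ell\mathbf Z$, with $d=\ell$ if $k=1$. We choose the functions $\phi_j$ to be independent of $y$ and supported in $|x-x_j|\leqslant\frac14\min\{d,\ln\ell\}$.

\subsection{Consequences of near-equality}
Here we apply Lemma~\ref{twist} to a folded map. Folding was introduced for the second eigenvalue by Nadirashvili~\cite{Na02}; see also~\cite{GNP}.

As for~\eqref{balanced}, there are $\xi_j\to0$ such that the maps $F_j=M_{\xi_j}\circ\sigma_j$ satisfy $Q(F_j,\phi_j)=0$. Uniformly on $\Cyl$,
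$$
\abs{\nabla F_j}^2=(2+o(1))\sech^2(x-x_j).
$$
For $j<k$ the set $\Gamma_j=\{|\nabla F_j|=|\nabla F_{j+1}|\}$ is a circle in $\hat{\mathbf C}$. It lies within $o(1)$ of the circle $x=(x_j+x_{j+1})/2$. Inversion in $\Gamma_j$ interchanges the round metrics induced by $F_j$ and $F_{j+1}$, so on $\Gamma_j$ these two maps differ by an orthogonal transformation. Hence there is a continuous map $f:\hat{\mathbf C}\to S^2$ that equals $U_jF_j$, with $U_j\in O(3)$, on the $j$th of the $k$ regions cut out by these circles.

Put $\varepsilon=\sum_{j<k}e^{x_j-x_{j+1}}$. The energy of $f$ equals $8\pi k-(16\pi+o(1))\varepsilon$. The integral $\oint f\times f_x$ vanishes except for $x$ in a set of length $o(1)$, where it is $O(\sqrt\varepsilon)$. Thus
$$
D(f)\geqslant\varepsilon-o(\ell^{-2}),
$$
and $f$ is admissible. Let $\Psi$ be the map constructed from it in Lemma~\ref{twist}. Since $\int V=\Lambda_k$, relations~\eqref{key} and~\eqref{expansion} give
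\begin{equation}
\label{small}
e^{-d}=o(\ell^{-2}),\qquad Q(\Psi^\perp)=o(\ell^{-2}).
\end{equation}
In particular, we can choose numbers $r$ such that
$$
r-\ln\ell\to+\infty,\qquad r\leqslant2\ln\ell,\qquad 2r+8\leqslant d .
$$

In the next two lemmas we fix $j$ and write $\bar x=x-x_j$. Let $\mathbf e$ be a horizontal unit vector orthogonal to $\xi_j$. Let $\eta(\bar x)$ be a standard cut-off function, equal to one for $\abs{\bar x}\leqslant r$ and to zero for $\abs{\bar x}\geqslant r+1$.

\begin{lemma}
\label{null}
The function $u=\eta\langle\mathbf e,F_j\rangle$ satisfies
$$
u=u^\perp,\qquad\abs u+\abs{\nabla u}\leqslant Ce^{-\abs{\bar x}},\qquad Q(u)=o(\ell^{-2}).
$$
\end{lemma}
\begin{proof}
The first relation follows from $Q(F_j,\phi_j)=0$. The second holds because $\langle\mathbf e,M_{\xi_j}\rangle$ vanishes at both poles.

For the third put $v=\langle R(x_j)U_j\mathbf e,\Psi\rangle$. Then $Q(v^\perp)\leqslant Q(\Psi^\perp)=o(\ell^{-2})$. By~\eqref{taylor} and~\eqref{normal}, the difference $\langle\mathbf e,F_j\rangle-v$ and its gradient are $O(r^2\ell^{-2})$ for $\abs{\bar x}\leqslant r+2$. Let $w$ be this difference, cut off between $\abs{\bar x}=r+1$ and $\abs{\bar x}=r+2$. Then $Q(w^\perp)=O(r^5\ell^{-4})$.

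On the support of $u$ we have $u=v+w+(\eta-1)\langle\mathbf e,F_j\rangle$. By the Cauchy--Schwarz inequality,
$$
Q(u)=Q(v^\perp,u)+Q(w^\perp,u)+O(e^{-2r})\leqslant o(\ell^{-1})\sqrt{Q(u)}+o(\ell^{-2}),
$$
and the claim follows.
\end{proof}

Denote by $\zeta(x)=1-x\tanh x$ the even solution of $\zeta''+2\sech^2x\,\zeta=0$.

\begin{lemma}
\label{growth}
There are vectors $\mathbf n\in\R^{n+1}$ with $\abs{\mathbf n}\leqslant C\ell$ such that $\omega=\langle\mathbf n,\Phi\rangle$ satisfies
$$
\abs\omega+\abs{\nabla\omega}\leqslant Ce^{\abs{\bar x}/2}\qquad\text{for }\abs{\bar x}\leqslant r+1.
$$
As a function of $(\bar x,y)$, it converges locally in $C^1$ to $\zeta+\langle\mathbf c,X\rangle$ for some $\mathbf c\in\R^3$.
\end{lemma}
\begin{proof}
{\em Step 1: the flux.} Let $0\leqslant\chi(x)\leqslant1$ be supported in $[1,c\ell]$, with $\int\chi$ comparable to $\ell$ and $\abs{\chi'}\leqslant C/\ell$. On its support $\abs{\nabla\Psi}^2=(\pi^2+o(1))\ell^{-2}$. Also $\chi\Psi=(\chi\Psi)^\perp$ and $Q(\chi\Psi)\leqslant C/\ell$. By~\eqref{small},
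$$
\int\chi\left(\abs{\nabla\Psi}^2-V\right)=Q(\Psi^\perp,\chi\Psi)=o(\ell^{-3/2}).
$$
Together with~\eqref{hopf} and Lemma~\ref{bubbles}(i), this gives $\alpha=(\pi^2+o(1))\ell^{-2}$.

The flux $\mathcal F=\oint\Phi\wedge\Phi_x$ does not depend on $x$, because $\Phi\wedge\Delta\Phi=0$. The quantity $\mathcal H=\abs{\Phi_x}^2-\abs{\Phi_y}^2-2i\langle\Phi_x,\Phi_y\rangle$ is constant. Evaluating both at $x=0$ with the help of Lemma~\ref{bubbles}(i), we find
\begin{equation}
\label{flux}
\abs{\mathcal F}=(2\pi^2+o(1))\ell^{-1},\qquad\mathcal H=O(\ell^{-2}).
\end{equation}

{\em Step 2: the normal part of $\Phi$.} Let $L\subset\R^{n+1}$ be the $3$-space spanned by $\Phi$, $\Phi_x$, and $\Phi_y$ at the point $(x_j,0)$. Let $\Phi^N$ be the component of $\Phi$ orthogonal to $L$. It solves $-\Delta\Phi^N=V\Phi^N$. Put
$$
s=\max\left\{e^{-\abs{\bar x}/2}|\Phi^N|:\abs{\bar x}\leqslant2r\right\}.
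$$
Near the circle $\bar x=0$ the map $\Phi$ differs by $O(s)$ in $C^1$ from its normalised projection $Y$ to the unit sphere of $L$. There $\abs{Y_x}\to1$, and $Y$ is conformal up to an error $O(\abs{\mathcal H}+s)$. Hence
$$
Y\times Y_x=\pm Y_y+O(\abs{\mathcal H}+s)
$$
with a fixed sign. Integration over the circle gives $\abs{\mathcal F}\leqslant C(\abs{\mathcal H}+s)$. By~\eqref{flux} we conclude that $s\geqslant1/(C\ell)$.

{\em Step 3: the limit.} Suppose that the maximum defining $s$ is attained at $\bar x=x_*$. Then $\abs{x_*}\leqslant2\ln\ell+C$, so $2r-\abs{x_*}\to+\infty$. If $\abs{x_*}\to+\infty$, then translating and normalising $\Phi^N$ we obtain a non-zero harmonic function on $\Cyl$ bounded by $e^{x/2}$ or by $e^{-x/2}$. Fourier expansion in $y$ shows that no such function exists.

Thus $x_*$ is bounded, and $\Phi^N/s$ converges to a non-zero solution of $-\Delta w=2\sech^2x\,w$ with $\abs w\leqslant e^{\abs x/2}$. By separation of variables, its components are linear combinations of $\zeta$ and the components of $X$. The limit and its gradient vanish at one point, which is impossible for a non-zero linear function of $X$. So the coefficient of $\zeta$ is non-zero in some component. A suitable multiple of the corresponding component of $\Phi^N/s$ is the required function $\omega$. The gradient bound follows from elliptic estimates.
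\end{proof}

\subsection{Proof of Theorem~$B_k$: part~(i)}
We denote $\partial_y$ by a dot, and suppose that $\dot V\not\equiv0$ along the sequence. The plan is to show that, after normalisation, $\dot V$ converges to an infinitesimal M\"obius motion of the bubbles, and then to exclude such a motion by Lemmas~\ref{null} and~\ref{growth}.

\medskip
\noindent
{\em Step 1: normalisation.} Differentiating the harmonic map equation, we get
\begin{equation}
\label{jacobi}
Q(\dot\Phi,w)=\int\dot V\langle\Phi,w\rangle
\end{equation}
for any vector-valued function $w$. In particular, $Q(\dot\Phi)=0$. Define $\delta\geqslant0$ by
\begin{equation}
\label{delta}
\delta^2=Q(\dot\Phi^\perp)=\sum_j\frac{|Q(\dot\Phi,\phi_j)|^2}{\abs{Q(\phi_j)}} .
\end{equation}
Let $\norm w^2=\int(\abs{\nabla w}^2+V\abs w^2)$. Splitting $w$ into $w^\perp$ and a combination of the $\phi_j$, we see that $|Q(\dot\Phi,w)|\leqslant C\delta\norm w$. As in the stability estimates of~\cite{KNPS}, we take $w=v\Phi$ with a scalar function $v$ and obtain
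\begin{equation}
\label{dual}
\abs{\int\dot Vv}\leqslant C\delta\norm v .
\end{equation}
In particular, $\delta>0$.

Smooth functions supported away from the poles are dense in $W^{1,2}(S^2)$. Tested against them, the push-forwards of $\delta^{-1}\dot V\,dxdy$ by $\sigma_j$ converge to a bounded functional $\nu_j$ on $W^{1,2}(S^2)$. By~\eqref{dual} we may also pass to the limit against two kinds of varying test-functions:
\begin{itemize}
\item functions supported in $K_j$ that converge in $W^{1,2}(S^2)$;
\item functions that converge locally in $C^1$ and, with their gradients, are $O(e^{-\abs{x-x_j}/2})$.
\end{itemize}
We identify the span of the $j$th limit sphere with $\R^3$ so that $\Phi\circ\sigma_j^{-1}$ converges to the identity map of $S^2$, which we also denote by $X$. Then~\eqref{jacobi} and~\eqref{delta} give
\begin{equation}
\label{unit}
\sum_j\abs{\nu_j(X)}^2=8\pi .
\end{equation}

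\medskip
\noindent
{\em Step 2: each $\nu_j$ is a linear function.} Let $w_j:S^2\to\R^3$ be smooth maps with mean value zero, supported away from the poles. Let $w$ be the sum of their transplants. Then $Q(w,\phi_j)\to0$. Passing to the limit in the inequality $Q(\delta^{-1}\dot\Phi^\perp-w^\perp)\geqslant0$, we get
\begin{equation}
\label{limit}
\sum_j\left(2\nu_j(\langle X,w_j\rangle)-\int_{S^2}\left(\abs{\nabla w_j}^2-2\abs{w_j}^2\right)\right)\leqslant1 .
\end{equation}
By density this holds for all $w_j\in W^{1,2}(S^2,\R^3)$ with mean value zero.

Denote by $[\,\cdot\,]_m$ the projection onto spherical harmonics of degree $m$, and by $\norm{\cdot}_2$ the $L_2$-norm on $S^2$. By~\eqref{unit} the right-hand side of~\eqref{limit} equals $\frac12\sum_j\norm{[\nu_jX]_0}_2^2$. Taking the supremum over the $w_j$, we obtain
\begin{equation}
\label{modes}
[\nu_jX]_1=0,\qquad\sum_j\sum_{m\ne1}\frac{\norm{[\nu_jX]_m}_2^2}{m(m+1)-2}\leqslant0 .
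\end{equation}

If $H$ is a homogeneous harmonic polynomial of degree $l$, then $HX$ has components of degrees $l\pm1$ only, and $[HX]_{l-1}=\nabla_{\R^3}H/(2l+1)$. Hence
$$
\norm{[HX]_{l-1}}_2^2=\frac l{2l+1}\norm H_2^2,\qquad\norm{[HX]_{l+1}}_2^2=\frac{l+1}{2l+1}\norm H_2^2 .
$$
Contributions of different degrees $l$ are orthogonal, since they lie in inequivalent representations of $SO(3)$. The first relation in~\eqref{modes} now gives $[\nu_j]_0=[\nu_j]_2=0$. In the second, $\norm{[\nu_j]_1}_2^2$ has the coefficient
$$
\frac23\cdot\frac14-\frac13\cdot\frac12=0,
$$
while $\norm{[\nu_j]_l}_2^2$ has a positive coefficient for every $l\geqslant3$. Therefore $\nu_j=\langle\mathbf b_j,X\rangle$ for some $\mathbf b_j\in\R^3$. By~\eqref{unit} we can fix $j$ such that $\mathbf b_j\ne0$.

\medskip
\noindent
{\em Step 3: the direction of $\mathbf b_j$.} The image of $\partial_y$ under $F_j$ is a conformal vector field on $S^2$, so
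$$
\dot F_j=BF_j+\mathbf t-\langle\mathbf t,F_j\rangle F_j
$$
with a skew-symmetric matrix $B$ and a vector $\mathbf t$. The reflection in the plane $\mathbf e^\perp$ commutes with $M_{\xi_j}$ and reverses $\partial_y$. Hence $\mathbf t$ is parallel to $\mathbf e$.

Since $\dot\phi_j=0$ and $Q(F_j,\phi_j)=0$, integration by parts in $y$ gives
$$
\int\dot VF_j\phi_j=Q(\dot F_j,\phi_j)=Q\left(\mathbf t-\langle\mathbf t,F_j\rangle F_j,\phi_j\right)=-\frac{16\pi}{3}\mathbf t+o(\abs{\mathbf t}).
$$
Divided by $\delta$, the left-hand side converges to $(4\pi/3)\mathbf b_j$. Thus $\mathbf b_j$ is parallel to the limit $\mathbf e_\infty$ of the unit vectors $\mathbf e$.

\medskip
\noindent
{\em Step 4: the contradiction.} Let $u$ and $\omega$ be the functions from Lemmas~\ref{null} and~\ref{growth}. By~\eqref{jacobi} and the Cauchy--Schwarz inequality,
$$
\delta^{-1}\abs{\int\dot V\omega u}=\delta^{-1}\abs{\langle\mathbf n,Q(\dot\Phi^\perp,u)\rangle}\leqslant C\ell\sqrt{Q(u)}\longrightarrow0 .
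$$
On the other hand, $\omega u$ is a test-function of the second kind in Step~1. Hence
\begin{multline*}
\delta^{-1}\int\dot V\omega u\longrightarrow\int_{S^2}\langle\mathbf b_j,X\rangle\langle\mathbf e_\infty,X\rangle\left(\zeta+\langle\mathbf c,X\rangle\right)\\
=\pi\langle\mathbf b_j,\mathbf e_\infty\rangle\int_\R\sech^4x\,(1-x\tanh x)\,dx=\pi\langle\mathbf b_j,\mathbf e_\infty\rangle\ne0 .
\end{multline*}
This contradiction shows that $V$ does not depend on $y$. Since the zeroes of $V$ are isolated, it has none.
\qed

\subsection{Proof of Theorem~$B_k$: part~(ii)}
Let $\tau=0$, and separate variables. The functions $\phi_j$ show that the whole index $k$ of $Q$ comes from functions of $x$. So the periodic operator $-d^2/dx^2+1-V$ is non-negative, and its kernel is trivial or spanned by a positive function. The higher Fourier modes have no kernel. Hence
$$
\Phi=\psi(x)+\rho(x)(\mathbf a\cos y+\mathbf a'\sin y),\qquad\abs{\mathbf a}^2+\abs{\mathbf a'}^2=2,
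$$
where $-\psi''=V\psi$ and $-\rho''+\rho=V\rho$. Averaging in $y$ and using~\eqref{hopf}, we get
$$
\abs\psi^2+\rho^2=1,\qquad V=\abs{\psi'}^2+(\rho')^2+\rho^2=\alpha+2\rho^2 .
$$
Since $V$ is not constant, neither is $\rho$, and we may assume that $\rho>0$.

The curve $\psi$ lies in a plane, and $J=\abs{\psi\wedge\psi'}$ is constant. The identity $\abs\psi^2\abs{\psi'}^2=\langle\psi,\psi'\rangle^2+J^2$ becomes
$$
(\rho')^2=(1-\rho^2)(\alpha+\rho^2)-J^2 .
$$
Let $a$ and $b$ be the maximum and the minimum of $\rho$. The right-hand side vanishes at both, so $\alpha=1-a^2-b^2$ and $J^2=(1-a^2)(1-b^2)$. We saw in Lemma~\ref{growth} that $\alpha>0$, and hence $a<1$. Thus $\rho$ solves~\eqref{ode} and equals $a\dn(ax)$ after a translation.

By the smooth convergence to $2\sech^2$, the function $V$ attains its maximum exactly once near each $x_j$ and nowhere else. Hence $P=\ell/k$. Since $J\ne0$, zero is a double periodic eigenvalue of $-d^2/dx^2-V$, and exactly $k$ eigenvalues lie below it. Its eigenfunctions therefore have $k+1$ zeroes per period, which means that $k\Theta=(k+1)\pi$. So $(a,b)$ solves~\eqref{closing}, and Prop.~\ref{lower} completes the proof.
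\qed

\section{Other related results and remarks}
\label{other}
\subsection{Maximisers on other surfaces}
Theorem~$A_k$ also holds for the Klein bottles obtained from $\Cyl$ by identifying $(x,y)$ with $(x+\ell,-y)$. The proof is the same: relation~\eqref{hopf} holds on the double cover, the function $N$ in Prop.~\ref{lower} is still periodic, and the maps $\Psi$ are constant on the end circles.

\begin{TCk}
Let $M$ be a closed surface and $k\geqslant1$.
\begin{itemize}
\item[(i)] If $M$ is orientable of genus $\gamma\geqslant2$, then a $\lambda_k$-maximiser exists for a non-empty open set of conformal classes on $M$.
\item[(ii)] If $M$ is neither the sphere nor the projective plane, then the same is true for $\lambda_m$ with some $m\geqslant k$.
\end{itemize}
\end{TCk}
\begin{proof}
Write $e_m=\Lambda_m-8\pi m$. These numbers are non-decreasing in $m$ and continuous in the conformal class. By~(F2) it suffices to find one class with $e_m>e_{m-1}$.

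We use the degeneration formula of Karpukhin and Medvedev~\cite{KM}. Suppose that $M$ is the connected sum of conformal surfaces $M_1,\ldots,M_s$, and that the connecting necks are pinched. Then for every $m$
$$
e_m(M)\longrightarrow\bar e_m:=\max\left\{e_{m_1}(M_1)+\ldots+e_{m_s}(M_s):m_1+\ldots+m_s\leqslant m\right\}.
$$

For~(i), choose by Theorem~$A_k$ a torus $M_1$ such that $\epsilon=e_{k^*}(M_1)-e_{k^*-1}(M_1)>0$. Then choose tori $M_2,\ldots,M_\gamma$ so long that $0<e_1(M_i)\leqslant e_k(M_i)<\epsilon/\gamma$. Any choice with $m_1<k^*$ gives a sum smaller than $e_{k^*}(M_1)$. If $k$ is odd, this shows that
$$
\bar e_{k-1}<e_k(M_1)\leqslant\bar e_k.
$$
If $k$ is even, it shows that
$$
\bar e_{k-1}=e_{k-1}(M_1)<e_{k-1}(M_1)+e_1(M_2)\leqslant\bar e_k.
$$

In~(ii) we may assume that $k$ is odd. The torus and the Klein bottle are covered by Theorem~$A_k$. Any other $M$ is the connected sum of a torus $M_1$ and a surface $M_2$ different from the sphere. Choose $M_1$ such that $e_k(M_1)>e_{k-1}(M_1)$. Then $\bar e_{2k}\geqslant e_k(M_1)+e_k(M_2)>\bar e_{k-1}$, and so $\bar e_m>\bar e_{m-1}$ for some $m$ between $k$ and $2k$.
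\end{proof}

\subsection{Remarks and open questions}
\noindent
{\em 1.} The threshold $\ell_k$ comes from compactness and is not effective. The metric $g_{k,\ell}$ exists for all $\ell>(k+1)\pi$. Is $\Lambda_k(T_{\ell,0})$, for every $\ell>2\pi$, the largest of the numbers $\mathit{Vol}(g_{m,\ell})+8\pi(k-m)$, taken over odd $m\leqslant k$ with $(m+1)\pi<\ell$?

\medskip
\noindent
{\em 2.} By Theorem~$A_k$, the number of indices that have a maximiser on $T_{\ell,\tau}$ tends to infinity with $\ell$. Heuristically, the gain from a further pair of spheres is of order $\ell^{-2}$, while the interaction of neighbouring spheres costs about $e^{-\ell/k}$. This suggests that the number grows like $\ell/\ln\ell$. We have not proved this.

\medskip
\noindent
{\em 3.} The conjecture of~\cite{KLO} states that $\Lambda_k(T_{\ell,\tau})-8\pi k\leqslant8\pi^2/\sqrt3-8\pi$ for all $k$, $\ell$, and $\tau$. The maximisers found here lie well below this bound. They do show that for $k\geqslant3$ it cannot be proved, as on the sphere and the projective plane, by ruling out maximisers in every conformal class.

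{\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Cheng} Cheng,~S.~Y. {\em Eigenfunctions and nodal sets.} Comment. Math. Helv. {\bf 51} (1976), 43--55.

\bibitem{CE} Colbois,~B., El Soufi,~A. {\em Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'.} Ann. Global Anal. Geom. {\bf 24} (2003), 337--349.

\bibitem{Ej} Ejiri,~N. {\em The boundary of the space of full harmonic maps of $S^2$ into $S^{2m}(1)$ and extra eigenfunctions.} Japan. J. Math. {\bf 24} (1998), 83--121.

\bibitem{EIR} El Soufi,~A., Ilias,~S., Ros,~A. {\em Sur la premi\`ere valeur propre des tores.} S\'emin. Th\'eor. Spectr. G\'eom. {\bf 15} (1997), 17--23.

\bibitem{GNP} Girouard,~A., Nadirashvili,~N., Polterovich,~I. {\em Maximization of the second positive Neumann eigenvalue for planar domains.} J. Differential Geom. {\bf 83} (2009), 637--662.

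\bibitem{Kang} Kang,~F. {\em An upper bound for the second conformal eigenvalue on 2-tori.} arXiv:2612.02700.

\bibitem{KLO} Kao,~C.-Y., Lai,~R., Osting,~B. {\em Maximization of Laplace--Beltrami eigenvalues on closed Riemannian surfaces.} ESAIM Control Optim. Calc. Var. {\bf 23} (2017), 685--720.

\bibitem{Ka13} Karpukhin,~M. {\em Nonmaximality of known extremal metrics on torus and Klein bottle.} Sb. Math. {\bf 204} (2013), 1728--1744.

\bibitem{Ka21} Karpukhin,~M. {\em Index of minimal spheres and isoperimetric eigenvalue inequalities.} Invent. Math. {\bf 223} (2021), 335--377.

\bibitem{KM} Karpukhin,~M., Medvedev,~V. {\em On the Friedlander--Nadirashvili invariants of surfaces.} Math. Ann. {\bf 379} (2021), 1767--1805.

\bibitem{KNPP1} Karpukhin,~M., Nadirashvili,~N., Penskoi,~A., Polterovich,~I. {\em An isoperimetric inequality for Laplace eigenvalues on the sphere.} J. Differential Geom. {\bf 118} (2021), 313--333.

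\bibitem{KNPP2} Karpukhin,~M., Nadirashvili,~N., Penskoi,~A., Polterovich,~I. {\em Conformally maximal metrics for Laplace eigenvalues on surfaces.} Surveys in Differential Geometry {\bf 24}; arXiv:2003.02871.

\bibitem{KNPS} Karpukhin,~M., Nahon,~M., Polterovich,~I., Stern,~D. {\em Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces.} arXiv:2106.15043.

\bibitem{Ko} Kokarev,~G. {\em Variational aspects of Laplace eigenvalues on Riemannian surfaces.} Adv. Math. {\bf 258} (2014), 191--239; arXiv:1103.2448.

\bibitem{Korv} Korevaar,~N. {\em Upper bounds for eigenvalues of conformal metrics.} J. Differential Geom. {\bf 37} (1993), 73--93.

\bibitem{MR} Montiel,~S., Ros,~A. {\em Minimal immersions of surfaces by the first eigenfunctions and conformal area.} Invent. Math. {\bf 83} (1986), 153--166.

\bibitem{Mo} Morozov,~E. Preprint on equivariant harmonic tori in $S^3$ and the first conformal eigenvalue, 2025 (cited from memory).

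\bibitem{Na02} Nadirashvili,~N. {\em Isoperimetric inequality for the second eigenvalue of a sphere.} J. Differential Geom. {\bf 61} (2002), 335--340.

\bibitem{Pa} Parker,~T. {\em Bubble tree convergence for harmonic maps.} J. Differential Geom. {\bf 44} (1996), 595--633.

\bibitem{Pen} Penskoi,~A. {\em Extremal spectral properties of Otsuki tori.} Math. Nachr. {\bf 286} (2013), 379--391.

\bibitem{Pe14} Petrides,~R. {\em Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces.} Geom. Funct. Anal. {\bf 24} (2014), 1336--1376.

\bibitem{Pe18} Petrides,~R. {\em On the existence of metrics which maximize Laplace eigenvalues on surfaces.} Int. Math. Res. Not. (2018), 4261--4355.

\bibitem{Pi} Pigazzini,~A. {\em The Kao--Lai--Osting conjecture for the second Laplace eigenvalue on Riemannian two-tori.} arXiv:2611.31024.

\bibitem{SU} Sacks,~J., Uhlenbeck,~K. {\em The existence of minimal immersions of $2$-spheres.} Ann. of Math. (2) {\bf 113} (1981), 1--24.

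\bibitem{Zhu} Zhu,~M. {\em Harmonic maps from degenerating Riemann surfaces.} Math. Z. {\bf 264} (2010), 63--85.

\end{thebibliography}
}
\end{document}
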